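\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\title[TCFTs and surgery on arcs]{Topological conformal field theories and surgery on arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\OC}{\mathscr{OC}}
\newcommand{\CY}{\mathscr A}
\newcommand{\EE}{\mathscr E}
\newcommand{\RR}{\mathscr R}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Surf}{\mathbf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\Li}{\mathbb L i_\ast}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{thmA}{Theorem A}
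\newtheorem*{ucorollary}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We give a short proof of Costello's theorem that open topological conformal field theories are equivalent to extended Calabi-Yau $A_\infty$ categories, and that each has a universal open-closed extension whose closed states compute Hochschild homology. The proof covers units, any set of D-branes and any dimension. One surgery argument on arcs shows that the relevant combinatorial complexes come from projective resolutions over mapping class groups. A tensor product then compares them with chains on moduli space, in a way which respects gluing. No compactification or cell decomposition of moduli space is used.
\end{abstract}

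\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry predicts that the curve counts of a symplectic manifold can be read off from its Fukaya category. For this to make sense, a Calabi-Yau $A_\infty$ category must determine, by algebra alone, operations indexed by the homology of the moduli spaces of Riemann surfaces. Costello \cite{Cos} proved that it does. He identified such categories with open topological conformal field theories (TCFTs), extended each open theory to a universal open-closed one, and computed the closed states of the extension.

His proof rests on a cell complex which lies in a partial compactification of moduli space and is compatible with gluing. The purpose of this paper is to give a simpler proof, in which no cell complex is ever mapped to a moduli space. We begin by recalling the statement.

\subsection{Open and open-closed theories}

Fix a field $\K$ of characteristic zero, an integer $d$, and a set $\Lambda$ of D-branes. A \emph{letter} is a pair $(\lambda,\mu)$ of D-branes, thought of as an interval with labelled ends. An \emph{open object} is a finite sequence of letters. A general object $\beta=(\beta^\circ,k)$ consists of an open object and $k\ge0$ circles.

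These are the objects of a differential graded symmetric monoidal (dgsm) category $\OC=\OC^d_\Lambda$. Its morphisms are chains, twisted by a local system $\Det^d$, on moduli spaces of Riemann surfaces with open, closed and free boundary. The details are in section \ref{sec:moduli}. Let $i:\OO\to\OC$ be the inclusion of the full subcategory of open objects.

A \emph{module} over a dgsm category is a dg functor $M$ to complexes, with natural, associative and symmetric maps $M(a)\otimes M(b)\to M(a\amalg b)$. It is \emph{split} if these maps are isomorphisms, and \emph{h-split} if they are quasi-isomorphisms. Open and open-closed TCFTs are the h-split modules over $\OO$ and $\OC$ respectively. The homotopy universal extension of an $\OO$-module $\Phi$ is the derived left Kan extension
\[
\Li\Phi=\OC\otimes^{\mathbb L}_{\OO}\Phi .
\]

The axioms of a unital Calabi-Yau $A_\infty$ category of dimension $d$, with objects $\Lambda$, present a dgsm category $\CY$ whose split modules are exactly these categories (section \ref{sec:CY}). An \emph{extended} Calabi-Yau $A_\infty$ category is an h-split $\CY$-module.

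\subsection{Statement of the theorem}

Two categories with notions of quasi-isomorphism are \emph{quasi-equivalent} if there are functors in both directions which preserve quasi-isomorphisms, and whose composites are joined to the identities by chains of natural quasi-isomorphisms.

\begin{thmA}[Costello]\
\begin{enumerate}
\item Open TCFTs of dimension $d$ with D-branes $\Lambda$ are quasi-equivalent to unital extended Calabi-Yau $A_\infty$ categories of dimension $d$ with objects $\Lambda$. The same holds if $\Lambda$ is allowed to vary.
\item If $\Phi$ is an open TCFT, then $\Li\Phi$ is h-split, and hence is an open-closed TCFT.
\item Write $HH_\ast(\Phi)$ for the Hochschild homology of the $A_\infty$ category which corresponds to $\Phi$. The homology of $\Li\Phi$ on one circle is $HH_\ast(\Phi)$, and there are natural isomorphisms
\[
H_\ast\big(\Li\Phi(\beta^\circ,k)\big)\cong H_\ast(\Phi(\beta^\circ))\otimes HH_\ast(\Phi)^{\otimes k}.
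\]
\end{enumerate}
\end{thmA}

\begin{ucorollary}
Let $\mathcal C$ be a unital Calabi-Yau $A_\infty$ category of dimension $d$. Let $\mathcal M(k,l)$ be the moduli space of surfaces with $k$ incoming and $l$ outgoing circles, with an incoming circle on every component. There are operations
\[
H_\ast(\mathcal M(k,l),\Det^d)\otimes HH_\ast(\mathcal C)^{\otimes k}\to HH_\ast(\mathcal C)^{\otimes l}
\]
which respect gluing and disjoint union.
\end{ucorollary}

\subsection{Relation with earlier work}

The proof in \cite{Cos} uses moduli spaces of surfaces with nodal boundary, and the theorem of \cite{CosDual} that they are weakly equivalent to certain orbi-cell complexes. It also needs a category interpolating between gluing at nodes and gluing along intervals, a special chain functor which receives cellular chains, and a flatness theorem for a module generated by annuli. None of these is needed here. We keep Costello's definitions and his bar construction, and reprove the few properties of the latter that we use.

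Arcs have been applied to parts of the theorem before. Giansiracusa \cite{Gia} deduced from the contractibility of the arc complex that open surfaces form the derived modular envelope of the associative operad, apart from one exceptional component. This is the topological content of part (1), without units, D-branes or twisting. Egas Santander \cite{Egas} recovered Costello's chain model from the arc complex, by way of categories of admissible fat graphs.

Wahl and Westerland \cite{WW} take the chain model as their input. They introduced the Hochschild complex of a functor, and observed that the open-to-closed part of the model is the Hochschild complex of a representable functor. We borrow this idea. Barkan, Steinebrunner and Zhang \cite{BSZ} prove a space-level form of parts (2) and (3), for one D-brane, using arc complexes, embedding calculus and a description of the slices of the bordism $\infty$-category. They refer to separate work for part (1). The last three papers also obtain integral or space-level results, which we do not attempt.

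The two devices on which our proof turns are old as well. Surgery on arcs is Hatcher's method \cite{Hat} for proving contractibility results which go back to Harer \cite{Har85,Har86}. Hensel, Osajda and Przytycki \cite[\S10]{HOP} apply it to filling systems by keeping both of the surgered arcs, as we do. The word ``tether'' is taken from \cite{HV}. Comparing two acyclic structures through their product is May's way of comparing $E_\infty$ operads \cite{May}. What this paper contributes is the observation that these two devices, used before dividing by the mapping class group, suffice for the whole theorem.

\subsection{Outline of the proof}

The complex of chains on a Teichm\"uller space is a projective resolution of the trivial representation of the mapping class group, and the morphism complexes of $\OC$ are its twisted coinvariants. Suppose we have a second family of projective resolutions, with gluing maps of its own. The tensor product of the two families is a third, and it maps to both, strictly preserving gluing. We may therefore compute with whichever family we like.

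For an open surface we use the complex spanned by the ways of cutting it into polygons. The coinvariants of these complexes form the category $\CY$. For a surface with outgoing closed boundaries, we first cut along arcs joining those boundaries to the free boundary. The coinvariants are then Hochschild complexes. A single surgery argument (proposition \ref{prop:surgery}) shows that both complexes are resolutions, and theorem A follows formally.

We quote three classical results: the contractibility of Teichm\"uller space, the elementary isotopy theory of arcs, and the existence of the associahedron. They are stated as (F1)--(F4) below.

\subsection{Notation}

Complexes are over $\K$, differentials have degree $-1$, and the Koszul sign rule is always in force. We write $\amalg$ for the monoidal product of objects and of morphisms, and $\emptyset$ for the empty object. As in \cite{Cos}, a module need not come with a unit map $\K\to M(\emptyset)$. If one is wanted, every construction below carries it along.

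\section{Moduli spaces and resolutions}\label{sec:moduli}

\subsection{The open-closed category}

A \emph{surface} from $\alpha$ to $\beta$ is a compact oriented surface $\Sigma$ with disjoint parameterised intervals (open boundaries) and circles (closed boundaries) in $\partial\Sigma$. The incoming ones are indexed by $\alpha$, and the outgoing ones by $\beta$. The rest of $\partial\Sigma$ is the free boundary. Its components are labelled by D-branes, compatibly with the letters. Every component of $\Sigma$ must have some free boundary or an incoming closed boundary. We call $\Sigma$ \emph{open} if it has no closed boundary. An \emph{$n$-gon} is an open disc in this sense with $n$ open boundaries, called its sides. A \emph{strip} is a $2$-gon with one incoming and one outgoing side.

Let $\Surf(\alpha,\beta)$ be the groupoid of surfaces from $\alpha$ to $\beta$ and isotopy classes of homeomorphisms preserving all this structure. The automorphism group of $\Sigma$ is its mapping class group $\Gamma(\Sigma)$.

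Let $\Det(\Sigma)$ be the determinant line of $H_\ast(\Sigma,\partial_{\rm out}\Sigma)$, placed in degree $\chi(\Sigma,\partial_{\rm out}\Sigma)$. By the exact sequence of the pair, this is the local system of \cite[\S3]{Cos}. It is multiplicative under disjoint union and, by the exact sequence of a triple, under gluing. If $\Sigma$ deformation retracts to its outgoing boundary, then the homology vanishes and $\Det(\Sigma)=\K$ canonically. These trivialisations respect gluing.

Let $\Teich(\Sigma)$ be the Teichm\"uller space of Riemann surfaces with parameterised open and closed boundaries, marked by $\Sigma$. As usual, infinitely thin strips and annuli are allowed, to provide identity morphisms. Following \cite{Cos}, we take $\Teich$ to be a point for a disc or annulus whose boundary is entirely free. Gluing gives maps $\Teich(\Sigma)\times\Teich(\Sigma')\to\Teich(\Sigma\circ\Sigma')$. The only other fact about Riemann surfaces that we use is the following (see \cite{ES}; the parameterisations contribute contractible fibres).

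\begin{enumerate}
\item[(F1)] $\Teich(\Sigma)$ is contractible, and $\Gamma(\Sigma)$ acts on it with finite stabilisers.
\end{enumerate}

Let $\sT(\Sigma)$ be the normalised singular chain complex of $\Teich(\Sigma)$. The twisted chains on the moduli orbifolds $\Teich(\Sigma)/\Gamma(\Sigma)$ are
\begin{equation}\label{eq:OC}
\OC(\alpha,\beta)=\colim_{\Sigma\in\Surf(\alpha,\beta)}\sT(\Sigma)\otimes\Det(\Sigma)^d
=\bigoplus_{[\Sigma]}\big(\sT(\Sigma)\otimes\Det(\Sigma)^d\big)_{\Gamma(\Sigma)} .
\end{equation}
Composition and disjoint union are defined using the shuffle product.

\subsection{Changing the resolution}

\begin{definition}
A \emph{resolution} $\sV$ assigns an augmented complex $\epsilon:\sV(\Sigma)\to\K$ to each surface without incoming closed boundary. It comes with chain maps
\[
\sV(\Sigma)\otimes\sV(\Sigma')\to\sV(\Sigma\amalg\Sigma'),\qquad
\sV(\Sigma)\otimes\sV(\Sigma')\to\sV(\Sigma\circ\Sigma'),
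\]
the second defined for $\Sigma'$ open, and with unit cycles for strips and the empty surface. We require the following.
\begin{enumerate}
\item $\sV$ is functorial for isomorphisms of surfaces, including those which renumber the boundaries. The maps and units are natural, respect $\epsilon$, and obey the associativity, unit, symmetry and interchange laws of a symmetric monoidal category.
\item $\sV(\Sigma)\to\K$ is a projective resolution of the trivial $\K[\Gamma(\Sigma)]$-module.
\end{enumerate}
An \emph{open resolution} is the same structure, given only on open surfaces.
\end{definition}

For $\alpha$ open, define $\ip{\sV}(\alpha,\beta)$ by \eqref{eq:OC} with $\sV$ in place of $\sT$. By condition (1), the open objects form a dgsm category $\ip{\sV}_{\rm open}$. This acts on the right of each $\ip{\sV}(-,\beta)$, compatibly with disjoint union.

In characteristic zero, a sum of modules induced from finite subgroups is projective. So (F1) says that $\sT$ is a resolution. Nothing else about $\sT$ will matter, and any other chain model with this property could be used instead.

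\begin{lemma}\label{lem:compare}
If $\sV$ and $\sW$ are resolutions, then so is $\sV\otimes\sW$. The maps
\[
\ip{\sV}(\alpha,\beta)\xleftarrow{\ 1\otimes\epsilon\ }\ip{\sV\otimes\sW}(\alpha,\beta)\xrightarrow{\ \epsilon\otimes1\ }\ip{\sW}(\alpha,\beta)
\]
are quasi-isomorphisms, and they preserve composition, disjoint union, identities and permutations.
\end{lemma}

\begin{proof}
Give $\sV\otimes\sW$ the diagonal structure. The two projections preserve this structure because $\epsilon$ does. Over a group algebra, the tensor product of a projective module with any module is projective, so $\sV(\Sigma)\otimes\sW(\Sigma)$ is a projective resolution of $\K$. A map of projective resolutions of $\K$ covering the identity is an equivariant chain homotopy equivalence. It remains a chain homotopy equivalence after twisting by $\Det^d$ and taking coinvariants.
\end{proof}

\section{Some homological algebra}

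\subsection{Derived push forwards}

Let $\Sy$ be the groupoid of open objects and permutations of letters. Let $\RR$ be a dgsm category whose objects are the open objects. For dg functors $X$ on $\RR^{op}$ and $M$ on $\RR$, let $\BarC(X,\RR,M)$ be the normalised total complex of the simplicial object
\[
[n]\longmapsto X\otimes_\Sy\underbrace{\RR\otimes_\Sy\cdots\otimes_\Sy\RR}_{n}\otimes_\Sy M .
\]
It has two standard properties.
\begin{enumerate}
\item[(B1)] It preserves quasi-isomorphisms in all three variables. Indeed, $\otimes_\Sy$ is built from tensor products over $\K$, direct sums and coinvariants of finite groups, all of which are exact, and we may filter by $n$.
\item[(B2)] The augmentation $\BarC(\RR(-,a),\RR,M)\to M(a)$ is a quasi-isomorphism, since inserting $1_a$ is an extra degeneracy.
\end{enumerate}

For a strict symmetric monoidal functor $f:\RR\to\RR'$ and an $\RR$-module $M$, put
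\[
f_!M(b)=\BarC\big(\RR'(f(-),b),\RR,M\big).
\]
This is an $\RR'$-module. Its product is the shuffle map, followed by disjoint union in each factor. The product is symmetric because the symmetries lie in $\Sy$, and so can be moved across the tensor signs. The derived extension of \cite{Cos} is, by definition, $\Li\Phi=i_!\Phi$.

\begin{lemma}\label{lem:equiv}
Suppose $f$ is the identity on objects and a quasi-isomorphism on morphism complexes. Then $f_!$ and restriction $f^\ast$ are inverse quasi-equivalences between the categories of h-split modules.
\end{lemma}

\begin{proof}
By (B1) and (B2), the natural maps of modules
\[
M\leftarrow\BarC(\RR,\RR,M)\to f^\ast f_!M,\qquad
f_!f^\ast N\to\BarC(\RR',\RR',N)\to N
\]
are quasi-isomorphisms. Being h-split is invariant under quasi-isomorphism, and is preserved and detected by $f^\ast$. It is therefore preserved by $f_!$.
\end{proof}

\subsection{Calabi-Yau $A_\infty$ categories}\label{sec:CY}

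Let $\CY$ be the dgsm category on the open objects generated, over $\Sy$, by
\begin{align*}
m_r&:(\lambda_0,\lambda_1)\amalg\dots\amalg(\lambda_{r-1},\lambda_r)\to(\lambda_0,\lambda_r)&&\text{of degree }r-2,\quad r\ge2,\\
u&:\emptyset\to(\lambda,\lambda)&&\text{of degree }0,\\
\pi&:(\lambda,\mu)\amalg(\mu,\lambda)\to\emptyset&&\text{of degree }d,\\
\gamma&:\emptyset\to(\lambda,\mu)\amalg(\mu,\lambda)&&\text{of degree }-d,
\end{align*}
for all choices of labels, with the following relations.
\begin{enumerate}
\item[(R1)] $m_2(u\amalg1)=m_2(1\amalg u)=1$, and inserting $u$ into $m_r$ gives zero for $r\ge3$.
\item[(R2)] $\pi$ is symmetric, and $(1\amalg\pi)(\gamma\amalg1)=1$.
\item[(R3)] For $n\ge3$, rotating the inputs of $c_n=\pi(m_{n-1}\amalg1)$ by one step multiplies it by $(-1)^{n-1}$.
\end{enumerate}
The generators $u,\pi,\gamma$ are closed. To give the differential of $m_r$, let $s$ be a line in degree one, and let $b_r$ be $m_r$ tensored with the standard map $s^{\otimes r}\to s$. Then $b_r$ has degree $-1$, and the $A_\infty$ relation is
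\begin{equation}\label{eq:Ainf}
\dd b_r+\sum b_i\circ(1\amalg\dots\amalg b_j\amalg\dots\amalg1)=0,
\end{equation}
summed over all positions and all $i,j\ge2$ with $i+j=r+1$. (Proposition \ref{prop:present} will confirm that $\dd$ respects the relations.)

A split $\CY$-module is a unital Calabi-Yau $A_\infty$ category; the existence of $\gamma$ says that the morphism complexes are finite dimensional and that the pairing $\pi$ is non-degenerate. The h-split modules are the extended categories of \cite{Cos}, where $\CY$ is called $\mathscr D^d_{open}$.

Note that $\gamma$ is symmetric up to the sign $(-1)^d$. To see this, join the second outputs of two copies of $\gamma$ by one $\pi$, and apply (R2) to each copy in turn. It follows that $(\pi\amalg1)(1\amalg\gamma)=(-1)^d$.

An extended category $\Psi$ has an underlying $A_\infty$ category $\mathcal C_\Psi$. Its morphism complexes are the values of $\Psi$ on single letters, and its products are the structure maps of $\Psi$ followed by $\Psi(m_r)$. We put $HH_\ast(\Psi)=HH_\ast(\mathcal C_\Psi)$. In \cite{Cos} one first replaces $\mathcal C_\Psi$ by a quasi-isomorphic dg category, which does not change Hochschild homology.

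\subsection{The Hochschild complex of a functor}

A \emph{cyclic word} is an open object of the form
\[
w=(\lambda_0,\lambda_1)\amalg(\lambda_1,\lambda_2)\amalg\dots\amalg(\lambda_n,\lambda_0),\qquad n\ge0 .
\]
Number its letters $0,\dots,n$. It has $n+1$ \emph{gaps}, gap $i$ lying between letter $i$ and its cyclic successor. A \emph{run} is a non-empty proper set of cyclically consecutive gaps. Let $L(w)=s^{-1}\otimes s^{\otimes(n+1)}$, with one copy of $s$ attached to each letter.

Let $M$ be a dg functor on $\CY$, and let $\beta=(\beta^\circ,k)$. As in \cite{WW}, put
\[
C_\beta(M)=\bigoplus_{w_1,\dots,w_k}M(\beta^\circ\amalg w_1\amalg\dots\amalg w_k)\otimes L(w_1)\otimes\dots\otimes L(w_k),
\]
the sum being over cyclic words, with differential
\begin{equation}\label{eq:hoch}
\partial=\dd+\sum_J b_J .
\end{equation}
Here $J$ ranges over the runs in all the words. If $J$ has $r-1$ gaps, then $b_J$ \emph{closes} them: it applies $b_r$ to the $r$ adjacent letters, and numbers the resulting word starting from the letter which contains the old letter $0$. The Koszul rule determines all signs.

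To see that $\partial^2=0$, collect the terms which close a given non-empty set of gaps. If the set consists of two separate runs, there are two terms, and they cancel because the $b_r$ are odd. If it is a single run, the terms are those of \eqref{eq:Ainf}. With $M$ replaced by tensor products of morphism complexes, and $\beta$ a single circle, the same formula gives the usual Hochschild complex $C(\mathcal C)$ of an $A_\infty$ category.

\begin{lemma}\label{lem:hoch}
If $\Psi$ is an h-split $\CY$-module, its structure maps induce quasi-isomorphisms
\begin{gather*}
C_\beta(\Psi)\otimes C_{\beta'}(\Psi)\to C_{\beta\amalg\beta'}(\Psi),\\
C(\mathcal C_\Psi)\to C_{(\emptyset,1)}(\Psi),\qquad
\Psi(\beta^\circ)\otimes C(\mathcal C_\Psi)^{\otimes k}\to C_\beta(\Psi).
\end{gather*}
\end{lemma}

\begin{proof}
These are chain maps by naturality of the structure maps. Filter by the total number of letters in the cyclic words. The filtration is exhaustive and bounded below. On the associated graded complexes, each map is a direct sum of shifts of iterated structure maps of $\Psi$.
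\end{proof}

\section{Combinatorial models from arcs}

\subsection{Arcs and tethers}

Let $\Sigma$ be an open surface. An \emph{arc} is a properly embedded interval with its ends on the free boundary. Isotopies may slide the ends along the free boundary. When we cut along an arc, its two copies become open boundaries. An arc is \emph{inessential} if it cuts off a $1$-gon, or a $2$-gon whose other side is an open boundary of $\Sigma$. Otherwise it is \emph{essential}. We use the following standard facts; see \cite[\S\S1.2, 2.3]{FM} and \cite{Gra}.

\begin{enumerate}
\item[(F2)] Finitely many isotopy classes of essential arcs have pairwise transverse representatives, any two of which cross the least possible number $i(a,b)$ of times. Two disjoint isotopic essential arcs bound a $2$-gon.
\item[(F3)] A collection of disjoint essential arcs is determined up to ambient isotopy by the classes of its members, with multiplicity. An ambient isotopy which returns each member to itself induces the trivial mapping class on the cut surface. The essential classes in the cut surface correspond, preserving disjointness, to the other essential classes in $\Sigma$ disjoint from the collection.
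\end{enumerate}

A \emph{dissection} is a finite collection of disjoint arcs which cuts $\Sigma$ into polygons, called its pieces. Every open surface has one. The \emph{dimension} of a dissection is the sum of $\max(n-3,0)$ over its pieces, $n$ being the number of sides. A \emph{move} deletes an arc which separates a piece with one or two sides from a different piece.

\begin{lemma}\label{lem:moves}
A move produces a dissection with the same set of essential classes, and does not increase the dimension. If no move is possible, the arcs are essential and pairwise non-isotopic.
\end{lemma}

\begin{proof}
A move merges an $n$-gon with a $2$-gon to give an $n$-gon, or with a $1$-gon to give an $(n-1)$-gon. The deleted arc is inessential or parallel to a remaining one. This proves the first statement.

An inessential arc, or a pair of isotopic essential arcs, bounds a polygon with at most two sides, which is a union of pieces. The quantity $n-2$ is additive when a polygon is cut, so one of these pieces has at most two sides. Some side of this piece is an arc. A move deletes that arc, unless the piece is a $2$-gon glued to itself. But then the component is an annulus containing a single arc, which is essential, contrary to assumption.
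\end{proof}

\begin{definition}
$P(\Sigma)$ is the poset of sets of essential classes which can be represented by a dissection.
\end{definition}

By lemma \ref{lem:moves}, the essential classes of \emph{any} dissection form an element of $P(\Sigma)$.

Now let $\Sigma$ have outgoing closed boundaries $Z_1,\dots,Z_k$, and no incoming ones. Let $z_j\in Z_j$ be the starting point of the parameterisation. A \emph{tether} at $Z_j$ is a properly embedded interval from $Z_j\setminus\{z_j\}$ to the free boundary. Facts (F2) and (F3) apply to tethers, since they become essential arcs if we regard a short interval around each $z_j$ as open and the rest of $Z_j$ as free.

\begin{definition}
$Q(\Sigma)$ is the poset of sets of isotopy classes of disjoint tethers, with at least one tether at each $Z_j$.
\end{definition}

This poset is non-empty, because each component of $\Sigma$ has free boundary and cutting along a tether does not disconnect it.

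\subsection{Surgery}

\begin{proposition}\label{prop:surgery}
The posets $P(\Sigma)$ and $Q(\Sigma)$ are contractible.
\end{proposition}

\begin{proof}
Let $X$ be either poset, and fix $D_0\in X$. It is enough to show that the inclusion of each finite subposet $Y\subset X$ is null-homotopic. Recall that order-preserving maps $f,g$ with $f(D)\supset g(D)$ for all $D$ are homotopic. Let $S$ be the union of the members of $Y$. We use induction on
\[
N(Y)=\sum_{b\in S}\ \sum_{a\in D_0}i(a,b).
\]
If $N(Y)=0$, then $D\subset D\cup D_0\supset D_0$ is a null-homotopy.

Otherwise, choose representatives of $S\cup D_0$ as in (F2), and take $a\in D_0$ which is crossed by a member of $S$. Follow $a$ from an end on the free boundary until the first such crossing, say with $b\in S$ at the point $x$. Call this initial segment $e$. Define $b'$ and $b''$ by running beside $b$ from one or other of its ends until just before $x$, and then beside $e$ to the free boundary. Draw both on the side of $b$ from which $e$ arrives, so that $b,b',b''$ bound a thin triangle containing $e$. Then:
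\begin{enumerate}
\item[(a)] A member of $S$ disjoint from $b$ misses $e$, by the choice of $x$, and so misses the triangle.
\item[(b)] Together, $b'$ and $b''$ cross $D_0$ once less than $b$ does.
\end{enumerate}
If $X=P(\Sigma)$, let $E$ be the set of essential classes among $b',b''$. If $X=Q(\Sigma)$, exactly one of $b',b''$ is a tether, at the same circle as $b$; let $E$ consist of its class. For $D\in Y$ put
\[
f(D)=D\cup E,\quad g(D)=(D\setminus\{b\})\cup E\qquad\text{if }b\in D,
\]
and $f(D)=g(D)=D$ if $b\notin D$.

These sets belong to $X$. For $Q(\Sigma)$ this is immediate from (a). For $P(\Sigma)$, (a) shows that adding $b'$ and $b''$ to $D$ gives a dissection in which the triangle is a piece. The triangle has only one side on $b$, so deleting $b$ merges two different pieces, and again gives a dissection. Now apply lemma \ref{lem:moves}.

Both $f$ and $g$ preserve order, and $D\subset f(D)\supset g(D)$. So the inclusion of $Y$ is homotopic to a map which factors through $g(Y)$. By (b) we have $N(g(Y))<N(Y)$, which completes the induction.
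\end{proof}

\subsection{A cellular resolution for open surfaces}

The last result we quote concerns polygons \cite{Sta}, \cite[Chapter 7]{GKZ}, \cite{MSS}.

\begin{enumerate}
\item[(F4)] For $n\ge3$, the sets of non-crossing diagonals of an $n$-gon, ordered by reverse inclusion, are the faces of a convex polytope of dimension $n-3$, the associahedron. It can be realised in $\R^n$ as the secondary polytope of a regular $n$-gon, parallel to the orthogonal complement of the affine functions on the vertices. The top cells $m_{n-1}$ can be oriented, with $m_2$ the positive point, so that their boundaries are given by \eqref{eq:Ainf}.
\end{enumerate}

Rotation of the $n$-gon has determinant $(-1)^{n-1}$ on $\R^n$ and $1$ on the affine functions. It therefore multiplies the orientation of the associahedron by $(-1)^{n-1}$.

Let $\Sigma$ be open and $D\in P(\Sigma)$. By (F3), an element containing $D$ is a choice of non-crossing diagonals in each piece of $D$. These elements are thus the faces of a product of associahedra, of dimension $\dim D$. So the order complex of $P(\Sigma)$ is the barycentric subdivision of a regular cell complex, with one cell for each $D$. Let $\sA(\Sigma)$ be its cellular chain complex, with the usual augmentation.

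For composable open surfaces, define an order-preserving map
\[
\ast:P(\Sigma)\times P(\Sigma')\to P(\Sigma\circ\Sigma')
\]
as follows. The arcs of $D$ and $D'$, together with the seams along which we glue, form a dissection. Let $D\ast D'$ be its set of essential classes. Strips act as identities. The operation is associative, since either triple product is the set of essential classes among all the arcs and all the seams. Indeed, an arc discarded in the first gluing either stays inessential or becomes parallel to a seam of the second.

By lemma \ref{lem:moves}, $\dim(D\ast D')\le\dim D+\dim D'$. So $\ast$ induces a cellular map, and hence a chain map $\sA(\Sigma)\otimes\sA(\Sigma')\to\sA(\Sigma\circ\Sigma')$. If some move merges a $1$-gon into a piece with at least four sides, the dimension drops and $D\otimes D'$ maps to zero. If not, those pieces and their diagonals are unchanged, and $D\otimes D'$ maps to $\pm D\ast D'$. For disjoint unions we use $P(\Sigma\amalg\Sigma')=P(\Sigma)\times P(\Sigma')$.

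\begin{lemma}\label{lem:A}
$\sA$ is an open resolution.
\end{lemma}

\begin{proof}
The structure maps obey the required laws because the maps of posets do. The augmentation is a quasi-isomorphism by proposition \ref{prop:surgery}. A mapping class fixing $D$ is determined by how it permutes the pieces and their sides, since a polygon has trivial mapping class group. So cells have finite stabilisers, and the chain groups are projective.
\end{proof}

\subsection{Generators and relations}

\begin{proposition}\label{prop:present}
There is an isomorphism of dgsm categories $F:\CY\to\ip{\sA}_{\rm open}$.
\end{proposition}

\begin{proof}
Send $m_r$ and $u$ to the top cells for the polygons with one outgoing side and $r$ or $0$ incoming sides, where $\Det$ is canonically trivial. For a polygon with only incoming sides, $\Det$ is the line $H_0$, which has a canonical generator fixed by rotations. Use this on the $2$-gon to define $F(\pi)$. Let $F(\gamma)$ be the unique element, for the $2$-gon with two outgoing sides, which satisfies (R2). Relation (R1) follows from the description of the gluing maps. Relations (R3) and \eqref{eq:Ainf} follow from (F4) and the remark after it. So $F$ is well defined, and commutes with $\dd$ on generators.

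In both categories, composing with copies of $\pi$ turns outputs into inputs bijectively, the inverse being given up to sign by copies of $\gamma$. It therefore suffices to show that $F$ is bijective on morphisms $\alpha\to\emptyset$.

Put $c_2=\pi$, $c_1=\pi(u\amalg1)$ and $c_0=c_1u$. Since $u$ and $m_r$ can be recovered from $c_1$ and $c_{r+1}$ using $\gamma$, the $c_n$ and $\gamma$ generate $\CY$. The former have no outputs and the latter has no inputs, so $\CY(\alpha,\emptyset)$ is spanned by the composites
\[
(c_{n_1}\amalg\dots\amalg c_{n_v})\circ(\text{a permutation})\circ(\gamma\amalg\dots\amalg\gamma\amalg1_\alpha).
\]
Such a composite describes a dissected surface, with an $n$-gon for each $c_n$ and an arc for each $\gamma$. Every dissected surface from $\alpha$ to $\emptyset$ arises in this way. By the symmetries of $c_n$ and $\gamma$, it determines the composite up to sign.

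Consider the effect of a move. By (R2), joining $c_2$ to $c_n$ gives $\pm c_n$. By (R1), (R3) and the definitions, joining $c_1$ to $c_n$ gives $\pm c_{n-1}$ for $n\le3$, and zero for $n\ge4$. By lemma \ref{lem:moves}, $\CY(\alpha,\emptyset)$ is therefore spanned by elements $x(\Sigma,D)$, one for each isomorphism class of pairs with $D\in P(\Sigma)$.

The functor $F$ sends $x(\Sigma,D)$ to the class of a generator of the line $\K D\otimes\Det(\Sigma)^d$. Those classes which are non-zero form a basis of $\ip{\sA}(\alpha,\emptyset)$. It remains to see that $x(\Sigma,D)=0$ if its image is zero, that is, if some automorphism of $(\Sigma,D)$ acts on this line by $-1$.

Gluing identifies the line with the tensor product of the lines spanned by the $F(c_n)$ and $F(\gamma)$, one for each piece and each arc. So the automorphism acts by the product of the Koszul sign for permuting these factors, the signs for rotating the $c_n$, and the signs for reversing the copies of $\gamma$. The same permutation, rotations and reversals, carried out in $\CY$, give $x(\Sigma,D)=-x(\Sigma,D)$.
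\end{proof}

From now on we identify $\CY$ with $\ip{\sA}_{\rm open}$.

\subsection{Closed boundaries}

Let $\Sigma$ be a surface from an open object $\alpha$ to $\beta=(\beta^\circ,k)$. A \emph{tethering} $\sigma$ is an isotopy class of finite collections of disjoint tethers, with at least one at each $Z_j$. Parallel tethers are now allowed.

Let $N_\sigma$ be a regular neighbourhood of the union of the closed boundaries and the tethers. It consists of $k$ annuli. The closure of its complement is an open surface $\Sigma_\sigma$, and $\Sigma=N_\sigma\circ\Sigma_\sigma$, with strips on $\beta^\circ$ understood. The frontier of the $j$th annulus has one component for each of the intervals into which the tethers divide $Z_j$. Number these around $Z_j$, starting from the interval containing $z_j$. They spell a cyclic word $w_j$, whose gaps are the tethers at $Z_j$.

Conversely, gluing annuli to an open surface with such outgoing boundaries produces a tethered surface. An automorphism of $(\Sigma,\sigma)$ can be isotoped to be the identity on $N_\sigma$, and by (F3) its restriction to $\Sigma_\sigma$ is then well defined up to isotopy. So cutting and gluing are inverse equivalences of groupoids
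\begin{equation}\label{eq:cut}
\{(\Sigma,\sigma):\Sigma\in\Surf(\alpha,\beta)\}\ \simeq\coprod_{w_1,\dots,w_k}\Surf(\alpha,\beta^\circ\amalg w_1\amalg\dots\amalg w_k).
\end{equation}

Put
\[
\sB(\Sigma)=\bigoplus_\sigma\sA(\Sigma_\sigma)\otimes L(\sigma),\qquad L(\sigma)=L(w_1)\otimes\dots\otimes L(w_k).
\]
Let $J$ be a run of $r-1$ tethers, and draw $N_{\sigma\setminus J}$ inside $N_\sigma$. The region between them consists of strips and one polygon, with $r$ incoming sides and one outgoing side. Gluing this region to $\Sigma_\sigma$ gives $\Sigma_{\sigma\setminus J}$. So gluing on the cell $m_r$ defines a map $b_J$ from the summand $\sigma$ to the summand $\sigma\setminus J$.

Give $\sB(\Sigma)$ the differential \eqref{eq:hoch}. The earlier proof that $\partial^2=0$ applies unchanged. Indeed, the terms which delete a given set $K$ of tethers all land in the summand $\sigma\setminus K$, and all glue on chains for the same union of polygons, the region between $N_\sigma$ and $N_{\sigma\setminus K}$.

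If $\Sigma'$ is open, a tethering of $\Sigma$ is also one of $\Sigma\circ\Sigma'$, and $(\Sigma\circ\Sigma')_\sigma=\Sigma_\sigma\circ\Sigma'$. Thus the gluing maps of $\sA$ induce gluing maps for $\sB$. They commute with the $b_J$ by associativity. Disjoint unions are inherited in the same way. On open surfaces, $\sB=\sA$.

\begin{proposition}\label{prop:B}
$\sB$ is a resolution. There are isomorphisms
\[
\ip{\sB}(\alpha,\beta)\cong C_\beta\big(\CY(\alpha,-)\big)
\]
which respect disjoint union and the right action of $\CY$.
\end{proposition}

\begin{proof}
The augmentations of the $\sA(\Sigma_\sigma)$ define a chain map
\[
\sB(\Sigma)\to U=\bigoplus_\sigma L(\sigma).
\]
Here the differential of $U$ deletes one tether at a time, since $m_r$ has positive degree for $r\ge3$. Filtering by the number of tethers and using lemma \ref{lem:A}, we see that this map is a quasi-isomorphism.

Order the tethers at $Z_j$ starting from $z_j$. The tetherings then form a $k$-fold simplicial set, in which faces delete a tether and degeneracies double one. Up to an overall sign, closing gap $i$ of a word carries the sign $(-1)^i$, so $U$ is the unnormalised total chain complex of this set. By (F2), parallel tethers are consecutive. So by (F3) the non-degenerate simplices are the elements of $Q(\Sigma)$, and the faces of each are distinct and non-degenerate. The realisation is thus a regular cell complex with face poset $Q(\Sigma)$, and it is contractible by proposition \ref{prop:surgery}.

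The composite $\sB(\Sigma)\to U\to\K$ is therefore a quasi-isomorphism. It sends each basis element of degree zero to $1$, so it respects gluing and disjoint union. The basis of $\sB(\Sigma)$ is indexed by pairs $(\sigma,D)$ with $D\in P(\Sigma_\sigma)$. These have finite stabilisers, by \eqref{eq:cut} and the proof of lemma \ref{lem:A}. Hence $\sB$ is a resolution.

Finally, $N_\sigma$ and the regions between nested neighbourhoods retract to their outgoing boundaries. So $\Det(\Sigma)=\Det(\Sigma_\sigma)$, compatibly with the $b_J$. Taking the colimit over $\Sigma$ and using \eqref{eq:cut} gives
\[
\ip{\sB}(\alpha,\beta)=\bigoplus_{w_1,\dots,w_k}\ip{\sA}(\alpha,\beta^\circ\amalg w_1\amalg\dots\amalg w_k)\otimes L(w_1)\otimes\dots\otimes L(w_k).
\]
This is $C_\beta(\CY(\alpha,-))$. The differentials and structure maps agree by construction.
\end{proof}

\section{Proof of the main theorem}

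\subsection{Open theories}

Let $\EE=\ip{\sT\otimes\sB}_{\rm open}$. Lemma \ref{lem:compare}, with propositions \ref{prop:present} and \ref{prop:B}, gives quasi-isomorphisms of dgsm categories
\[
\OO\xleftarrow{\ p\ }\EE\xrightarrow{\ q\ }\CY .
\]
By lemma \ref{lem:equiv}, the functors $q_!p^\ast$ and $p_!q^\ast$ are inverse quasi-equivalences between open TCFTs and extended Calabi-Yau $A_\infty$ categories. The functors $p$ and $q$ commute with relabelling along a map $\Lambda\to\Lambda'$, and the bar construction is functorial in all its variables. So the same holds when $\Lambda$ varies. This proves part (1) of theorem A.

\subsection{The universal open-closed theory}

Let $\Phi$ be an open TCFT, and let $\Psi=q_!p^\ast\Phi$ be the corresponding extended category. For each object $\beta$, lemma \ref{lem:compare} and (B1) give quasi-isomorphisms
\[
\BarC\big(\ip{\sT}(-,\beta),\OO,\Phi\big)\leftarrow
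\BarC\big(\ip{\sT\otimes\sB}(-,\beta),\EE,p^\ast\Phi\big)\to
\BarC\big(\ip{\sB}(-,\beta),\EE,p^\ast\Phi\big).
\]
The complex on the left is $\Li\Phi(\beta)$. The construction $C_\beta$ commutes with colimits and with tensoring by a complex. So by proposition \ref{prop:B} the complex on the right is
\[
C_\beta\big(\BarC(\CY,\EE,p^\ast\Phi)\big)=C_\beta(\Psi).
\]
In all three complexes, the product from $\beta$ and $\beta'$ to $\beta\amalg\beta'$ is the shuffle map followed by disjoint union, so the two arrows preserve it. On the right, this product is a quasi-isomorphism by lemma \ref{lem:hoch}. It is therefore one on the left, which proves part (2).

The same lemma identifies the homology of $C_\beta(\Psi)$ with $HH_\ast(\Psi)$ when $\beta$ is one circle, and with $H_\ast(\Psi(\beta^\circ))\otimes HH_\ast(\Psi)^{\otimes k}$ in general. Since $q^\ast\Psi$ is naturally quasi-isomorphic to $p^\ast\Phi$, we have $H_\ast(\Psi(\beta^\circ))\cong H_\ast(\Phi(\beta^\circ))$. This proves part (3).

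For the corollary, regard $\mathcal C$ as a split $\CY$-module and take $\Phi=p_!q^\ast\mathcal C$. Then $\Psi$ is quasi-isomorphic to $\mathcal C$, so the homology of $\Li\Phi$ on $k$ circles is $HH_\ast(\mathcal C)^{\otimes k}$. The action of surfaces with only closed boundaries gives the required operations. \qed

\end{document}
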